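\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bd}{{\mathbf d}}
\renewcommand{\P}{{\mathbb P}}

\begin{document}

\title{Smooth complete intersections with the most automorphisms}
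\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth complete intersection in $\P^N$ whose degrees have greatest common divisor $g$ has at most $g^N(N+1)!$ automorphisms if $g\ge2$, and at most $(N+2)!$ if $g=1$, once $N$ exceeds a fixed power of the sum of the degrees. We classify the extremal varieties and determine the multidegrees for which groups of about this size occur. In codimension two, the maximum order is either exponential in $N$ or given by an explicit formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the largest automorphism groups of smooth complex complete intersections. Let $\bd=(d_1,\dots,d_c)$ with $2\le d_1\le\dots\le d_c$ and $c\ge2$, and put
$$D:=d_1+\dots+d_c,\qquad g:=\gcd(d_1,\dots,d_c).$$
If $X\subset\P^N$ is a smooth complete intersection of multidegree $\bd$ and dimension at least $3$, then $\Aut(X)$ is a finite subgroup of $\PGL(N+1,\C)$ (\cite[Th\'eor\`eme 3.1]{Ben13}). We write $M(\bd,N)$ for the maximum of $|\Aut(X)|$ over all such $X$.

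For hypersurfaces the corresponding maximum is known. After earlier bounds such as those of Howard--Sommese \cite{HS80}, Esser--Li \cite{EL25} and Yang--Yu--Zhu \cite{YYZ} proved independently that it is $d^N(N+1)!$, attained by the Fermat hypersurface, with finitely many exceptions. In higher codimension, the bound of Collins \cite{Col07} in Jordan's theorem and a B\'ezout argument as in Szab\'o \cite{Sza96} give $M(\bd,N)\le d_c^N(N+2)!$ for $N\ge70$. Automorphisms of general complete intersections are studied in \cite{CPZ,LZ}, and those of diagonal complete intersections of equal degrees in \cite{HHL}. Duque Franco--Liendo--Palomino \cite{DLP} showed that the intersection of two Fermat hypersurfaces of degrees $3\le d_1<d_2$ has $g^N(N+1)!$ automorphisms, and that for large $N$ it is smooth exactly when $d_2-d_1$ divides $d_1$. Esser--Ji--Moraga \cite{EJM} found the largest symmetric group acting on a quasismooth Fano weighted complete intersection of given dimension. As far as we know, even the order of growth of $M(\bd,N)$ has remained open outside the case of quadrics. Our main result is an optimal bound in large dimension, in which the degree of a hypersurface is replaced by $g$.

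\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa$ with the following property. Let $X\subset\P^N$ be a smooth complete intersection of multidegree $\bd$, where $N\ge D^\kappa$. Then
$$|\Aut(X)|\le\begin{cases}g^N\,(N+1)!&\text{if }g\ge2,\\ (N+2)!&\text{if }g=1.\end{cases}$$
For $g\ge2$, equality holds if and only if, in suitable coordinates, $X$ is defined by $c$ symmetric polynomials in $x_0^g,\dots,x_N^g$. For $g=1$, it holds if and only if $X$ can be defined by $c$ symmetric polynomials in $x_0,\dots,x_{N+1}$ on the hyperplane $\sum x_i=0$ of $\P^{N+1}$.
\end{theorem}

The bound is attained for every $g$ and every $c$ (Example \ref{ex:sharp}). In contrast with hypersurfaces, however, it is far from attained for many multidegrees. Let $n_\rho(q)$ be the number of $i$ with $d_i\equiv\rho\pmod q$. We call $\bd$ {\it balanced} if
$$n_\rho(q)\le n_0(q)+1\quad\text{for all }q\ge2\text{ and all }\rho\not\equiv1\pmod q .$$
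Definition \ref{def:adm} gives a finite combinatorial refinement of this condition, called {\it admissibility}, and attaches to each admissible $\bd$ an integer $a=a(\bd)$ with $0\le a\le c$.

\begin{theorem}\label{thm:growth}
Let $N\ge D^\kappa$.
\begin{enumerate}
\item[(1)] Suppose $\bd$ is admissible. If $g\ge2$, then $M(\bd,N)=g^N(N+1)!$. If $g=1$, then $M(\bd,N)=\varepsilon\cdot(N+2-a)!$ for some $\varepsilon\in\{1,\dots,d_c\}\cup\{N+3-a\}$, and $\varepsilon=1$ if $a=0$.
\item[(2)] If $\bd$ is not admissible, then $M(\bd,N)\le N^{2N/3}$.
\item[(3)] If $\bd$ is not balanced, then $2^{(N-c)/2}\le M(\bd,N)\le D^{\kappa N}$.
\end{enumerate}
Admissible multidegrees are balanced, and the converse holds for $c\le3$.
\end{theorem}

In codimension two we also compute $\varepsilon$. It depends on the arithmetic of $N$.

\begin{theorem}\label{thm:two}
Let $c=2$, $\delta:=d_2-d_1$ and $N\ge D^\kappa$. If $\delta$ divides neither $d_1$ nor $d_1-1$ (for instance, if $\delta=0$), then $2^{(N-2)/2}\le M(\bd,N)\le D^{\kappa N}$. Otherwise $M(\bd,N)$ is given by the first line that applies in the following table.
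\begin{center}\rm\small
\renewcommand\arraystretch{1.2}
\begin{tabular}{lll}
\hline
degrees&condition on $N$&$M(\bd,N)$\\
\hline
$\delta\ge2$, $\ \delta\mid d_1$&none&$\delta^N(N+1)!$\\
\hline
$\delta\ge2$, $\ \delta\mid d_1-1$&$\gcd(N+1,\delta)=1$&$(N+1)!$\\
&$\gcd(N,\delta)=1$&$d_2\cdot N!$\\
&otherwise&$N!$\\
\hline
$\delta=1$&$\gcd(N+2,d_1-1)\le2$&$(N+2)!$\\
&$\gcd(N+1,d_1-1)\le2$&$e_0\cdot(N+1)!$\\
&otherwise&$(N+1)!$\\
\hline
\end{tabular}
\end{center}
Here $e_0$ is the largest integer that either divides $d_1$ and is prime to $N+1$, or divides $d_2$ and is prime to $\gcd(N+1,d_1-1)$.
\end{theorem}

For example, the maximum is $(N+2)!$ in bidegree $(2,3)$ and $2^N(N+1)!$ in bidegree $(2,4)$, but it is only exponential in bidegree $(2,5)$.

Our method also bears on a question of Esser--Ji--Moraga. Their maximally symmetric Fano--Fermat varieties of dimension $n$ are Fano complete intersections defined by power sums in $k(n):=n+\lceil(1+\sqrt{8n+9})/2\rceil$ variables. Examples of Fano index one exist for every $n$, and the first part of \cite[Question 8.5]{EJM} asks whether they can always be chosen smooth. This fails in almost all dimensions.

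\begin{corollary}\label{cor:EJM}
The number of $n\le x$ for which power sums define a smooth $n$-dimensional complete intersection of Fano index one in $\P^{k(n)-1}$ is $O(\sqrt x\log x)$.
\end{corollary}

We now outline the proofs. As in the work on hypersurfaces \cite{EL25,YYZ}, which builds on \cite{Col07,Col08}, we decompose a finite linear group into primitive constituents, and we use the idea of \cite[\S 3]{YYZ} of bounding block scalar matrices in terms of the number of blocks. Estimates of this kind involve only the size of the degrees. To detect their arithmetic we need subgroups whose action on the whole space is known. In Section \ref{sec:groups} we show that a finite linear group either has an abelian subgroup of exponential index, or contains a large alternating group acting by copies of the standard and trivial representations (Theorem \ref{thm:jordan}). This step uses the classification of finite simple groups. In Section \ref{sec:sym} we study the smoothness of complete intersections invariant under such groups. In Section \ref{sec:proof} we show that if $\Aut(X)$ is large, then a single irreducible reflection group accounts for all but a few of the variables.

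We have not made $\kappa$ explicit, we give no closed formula for $\varepsilon$ when $c\ge3$ and $a\ge1$, and we do not determine the base of the exponential in Theorem \ref{thm:growth} (3). We also leave the following question open.

\begin{question}
Is every balanced multidegree with $c\ge4$ admissible?
\end{question}

\section{Notation and conventions}

\noindent(2.1)\, We work over $\C$. Implied constants in $O(\cdot)$ are absolute, and $[u,v]$ is an interval of integers. We write $\pi:\GL(V)\to\PGL(V)$ for the projection, $\mu_e$ for the group of $e$-th roots of unity, $p_j$ for the $j$-th power sum, and $U_m=\{x\in\C^m\mid p_1(x)=0\}$ for the standard representation of $S_m$.

\medskip\noindent(2.2)\, Let $F=(F_1,\dots,F_c)$ be a tuple of forms of degrees $d_1,\dots,d_c$ on a vector space $V$. A {\it singular point} of $F$ is a nonzero common zero at which $dF_1,\dots,dF_c$ are linearly dependent. We call $F$ {\it smooth} if it has no singular point. If $F$ is smooth and a finite group $H$ fixes every $F_i$, then $F|_{V^H}$ is smooth, because $dF_i(x)$ is $H$-invariant for $x\in V^H$.

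\medskip\noindent(2.3)\, A subgroup $A\cong A_m$ of $\GL(V)$, $m\ge5$, is {\it natural of degree $m$ and multiplicity $t\ge1$} if $V$ is the sum of $t$ copies of $U_m$ and a trivial representation. A permutation group $A\cong A_m$ is natural of degree $m$ and multiplicity $t\ge1$ if it has $t$ orbits isomorphic to $\{1,\dots,m\}$ and fixes all other points. A natural subgroup contains natural subgroups of every smaller degree with the same multiplicity. An $A_m$-invariant form of degree at most $m-2$ on $U_m\oplus\C^b$ is $S_m$-invariant. Indeed, after pulling back to $\C^m\oplus\C^b$, each of its monomials is fixed by a transposition.

\medskip\noindent(2.4)\, We use the following known results.
\begin{enumerate}
\item[(a)] If $E\subset\GL(w,\C)$ is a finite irreducible quasisimple group, then $|E/Z(E)|\le2^{O(w)}$, unless $E\cong A_{w+1}$ acts on $U_{w+1}$. This follows from the classification of finite simple groups and the lower bounds for degrees of representations. For groups of Lie type, \cite{LS74} gives $\log|E/Z(E)|=O((\log w)^2)$. For large $k$, a nontrivial irreducible projective representation of $A_k$ other than $U_k$ has degree at least $k(k-3)/4$ (\cite{Ras77,Sch11}).
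\item[(b)] A finite simple group $Q$ is generated by two elements (\cite{AG84}), so $|\Aut(Q)|\le|Q|^2$.
\item[(c)] A primitive subgroup of $S_k$ not containing $A_k$ has order less than $4^k$ (\cite{PS80}). For $k\ge10$, a proper subgroup of $A_k$ of index less than $\binom k2$ is a point stabilizer (\cite[Theorem 5.2A]{DM96}).
\item[(d)] The invariant ring of a finite reflection group is a polynomial ring in homogeneous {\it basic invariants}. An irreducible reflection group of rank $k>8$ is $S_{k+1}$ acting on $U_{k+1}$, or a monomial group $G(e,p,k)$ with $e\ge2$ (\cite{ST54}). Here $G(e,1,k)=\mu_e^k\rtimes S_k$, with basic invariants $p_e,p_{2e},\dots,p_{ke}$.
\item[(e)] Each component of the locus where a $k\times l$ matrix of polynomials has rank less than $k$ has codimension at most $\max(0,l-k+1)$ (\cite{EN62}).
\end{enumerate}

\section{Abelian subgroups and natural subgroups}\label{sec:groups}

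In \S\ref{ss:ab} we bound groups of block scalar automorphisms of a complete intersection. In \S\ref{ss:jordan} we bound the index of an abelian subgroup in a linear group without large natural subgroups (Theorem \ref{thm:jordan}).

\subsection{Block scalar automorphisms}\label{ss:ab}

\begin{setup}\label{setup}
Let $X\subset\P(V)$ be a smooth complete intersection of multidegree $\bd$ and dimension at least $3$, and put $r:=\dim V=N+1$ and $\Gamma:=\pi^{-1}(\Aut(X))$. The finite group $\Gamma\cap\SL(V)$ maps onto $\Aut(X)$. By complete reducibility, we may choose minimal generators $F=(F_1,\dots,F_c)$ of the ideal of $X$ whose linear span is $\Gamma$-stable. Let $G$ be the kernel of the action of $\Gamma$ on this span. It is a finite normal subgroup of $\Gamma$, and it consists of all linear maps that fix every $F_i$. A natural subgroup of $\Gamma$ of degree at least $\max(c+2,9)$ has no nontrivial representation of dimension $c$, so it lies in $G$.
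\end{setup}

For hypersurfaces the next lemma is proved in \cite[\S3]{YYZ}, following \cite{Sza96}.

\begin{lemma}\label{lem:block}
Let $V=W_1\oplus\dots\oplus W_k$, and let $A\subset\Gamma$ be a subgroup acting by scalars on each $W_j$. Then $|\pi(A)|\le d_c^{k-1}$. In particular, $|\pi(A)|\le d_c^N$ for every finite abelian subgroup $A\subset\Gamma$.
\end{lemma}

\begin{proof}
Let $\lambda\in\C^k$ act on $V$ by block scalars. The equations $F_i(\lambda x)=0$, for all $i$ and all $x$ in the cone over $X$, have degree at most $d_c$ in $\lambda$. They define a closed subset of $\P^{k-1}$, which meets the torus in a finite set containing $\pi(A)$, since $\Aut(X)$ is finite. By B\'ezout's theorem this closed subset has at most $d_c^{k-1}$ isolated points.
\end{proof}

\subsection{A bound of Jordan type}\label{ss:jordan}
Exponential bounds are known for groups without large alternating composition factors (see \cite{BCP82,Rob,Wei}). We need to allow such factors and to exclude only natural subgroups.

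\begin{theorem}\label{thm:jordan}
Let $H\subset\GL(r,\C)$ be a finite group and let $m\ge9$.
\begin{enumerate}
\item[(1)] If $H$ has no natural subgroup of degree $m$, then it has an abelian subgroup of index at most $m^{O(r)}$.
\item[(2)] If $H$ has no natural subgroup of degree $m$ and multiplicity one, then it has an abelian subgroup of index at most $m^{O(r)}r^{5r/8}$.
\end{enumerate}
\end{theorem}

The proof needs three lemmas. The first rests on the usual analysis of the generalized Fitting subgroup of a primitive linear group (see \cite{Col08}).

\begin{lemma}\label{lem:prim}
Let $H\subset\GL(W)$ be a finite primitive group with center $Z$, and let $w=\dim W$. Then $H$ has a subgroup $H^\circ$ of index $2^{O(w)}$ such that $W$ embeds in a monomial representation of $H^\circ$ of dimension at most $5w/4$.
\end{lemma}

\begin{proof}
By Clifford's theorem, $W$ is isotypic for every normal subgroup of $H$. In particular, abelian normal subgroups lie in $Z$. Hence the Fitting subgroup $\Phi$ has center $Z$ and class at most $2$, since otherwise the last but one nontrivial term of its lower central series would be abelian and not central. Let $E_1,\dots,E_l$ be the components of $H$, and put $Q_i:=E_i/Z(E_i)$. An irreducible constituent of $W$ for the central product $\Phi E_1\cdots E_l$ is faithful, and it is a tensor product of dimension $fw_1\cdots w_l\le w$, where $f^2=[\Phi:Z]$ and $w_i\ge2$.

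The group $H/Z$ acts faithfully on $\Phi E_1\cdots E_l$. Since $\Phi/Z$ has at most $2\log_2f$ generators, there are at most $f^{2+4\log_2f}$ automorphisms of $\Phi$ that fix $Z$ pointwise. Therefore
$$[H:Z]\le f^{2+4\log_2f}\cdot l!\cdot\prod_i|\Aut(Q_i)|.$$
We have $l\le\log_2w$ and $\sum w_i\le w$. By (2.4) (a) and (b), the right side is $2^{O(w)}$ apart from the components that are alternating groups of degree at least $9$ in their standard representations. If there are no such components, take $H^\circ=Z$.

Otherwise let $E_1,\dots,E_h$ be these components, with $w_1$ largest. Then $\sum_{i=2}^hw_i^2\le w_1\sum_{i=2}^hw_i\le w$ and $|\Aut(Q_i)|=(w_i+1)!\le2^{w_i^2}$. So $H^\circ:=Z\times E_1$ has index $2^{O(w)}$. As a representation of $E_1$, the space $W$ is a sum of copies of $U_{w_1+1}$. We embed each copy in $\C^{w_1+1}$, on which $Z$ acts by scalars.
\end{proof}

\begin{lemma}\label{lem:perm}
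Let $K\subset S_n$ be a subgroup and let $m\ge9$.
\begin{enumerate}
\item[(1)] If $K$ has no natural subgroup of degree $m$, then $|K|\le m^{O(n)}$.
\item[(2)] If $K$ has no natural subgroup of degree $m$ and multiplicity one, then $|K|\le m^nn^{n/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $m$ exceeds a suitable absolute constant. For a subgroup $L\subset K$, let $\omega(L)$ be the sum of the sizes of the orbits of $L$, where isomorphic orbits are counted only once. Choose $L$ with $|L|m^{-3\omega(L)}$ maximal. If $L=1$, then $|K|\le m^{3n}$. Suppose $L\ne1$, and let $L_0$ be a minimal normal subgroup of $L$. It is a power of a simple group $Q$.

Let $\Delta$ be any $L_0$-orbit of size $v\ge2$. It is a block in an $L$-orbit $\Omega$, say of size $bv$. Let $P$ be the group induced on $\Delta$ by its stabilizer in $L$. Then $L$ acts on $\Omega$ through $P\wr S_b$. The preimage $L'\subset L$ of the top group $S_b$ has index at most $|P|^b$, and $\Omega$ is a union of $v$ isomorphic $L'$-sets of size $b$. Thus $\omega(L')\le\omega(L)-b(v-1)$, and the choice of $L$ gives
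\begin{equation}\label{eq:P}
|P|\ge m^{3(v-1)}.
\end{equation}
The image of $L_0$ in $P$ is a transitive normal subgroup $Q^j$. If $Q$ is abelian, this subgroup is regular and $|P|\le v^{1+\log_2v}$, contrary to \eqref{eq:P}.

So $Q$ is not abelian. Let $k$ be the least degree of a nontrivial permutation representation of $Q$. Let $i$ be minimal such that some $i$ of the $j$ factors generate a transitive group. When we adjoin these factors one at a time, the common size of the orbits at least doubles at each step. Hence $v\ge2^{i-1}k\ge ik$. The centralizer of a transitive group has order at most $v$, so $|Q|^{j-i}\le v$ and $j\le2\log_2v$. By (2.4) (b),
$$|P|\le v\cdot j!\cdot|Q|^{2j}\le v^3\,\lfloor2\log_2v\rfloor!\,|Q|^{2i}\le m^{v-1}|Q|^{2i}.$$
Together with \eqref{eq:P}, this gives $|Q|^i\ge m^{v-1}\ge m^{i(k-1)}$. In particular $|Q|>4^k$, so $Q\cong A_k$ by (2.4) (c), and $k>m$ because $|A_k|<k^{k-1}$. Moreover
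$$v-1\le i\log_2|Q|\le k\log_2k\cdot\log_2v,$$
so $v<\binom k2$. As $\Delta$ was arbitrary, (2.4) (c) shows that a simple factor of $L_0$ is natural of degree $k>m$, a contradiction.

(2) We follow Bochert's argument (see \cite[Theorem 3.3B]{DM96}). The $3$-cycles in $K$ generate a product of alternating groups on disjoint sets $\Delta_i$, which are permuted by $K$ and have size less than $m$. Order each $\Delta_i$ linearly. The stabilizer $K'$ of this family of orderings has index at most $\prod|\Delta_i|!\le m^n$, and it contains no $3$-cycle.

Let $\Sigma$ be a smallest set whose pointwise stabilizer in $K'$ is trivial. If $|\Sigma|>n/2$, then some $\alpha\in K'\setminus\{1\}$ is supported in $\Sigma$. Choose a point $x$ moved by $\alpha$, and $\beta\in K'\setminus\{1\}$ fixing $\Sigma\setminus\{x\}$ pointwise. The supports of $\alpha$ and $\beta$ meet exactly in $x$, so their commutator is a $3$-cycle. This is impossible, and hence $|K'|\le n^{n/2}$.
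\end{proof}

The same commutator lifts natural subgroups to monomial groups.

\begin{lemma}\label{lem:lift}
Let $H\subset\GL(n,\C)$ be a finite monomial group. If its image in $S_n$ has a natural subgroup of odd degree $k\ge9$ and multiplicity $t$, then so does $H$.
\end{lemma}

\begin{proof}
Write $\C^n=B_0\oplus B_1\oplus\dots\oplus B_k$, where $B_0$ is the sum of the coordinate lines fixed by $A_k$, and $B_i$ is the sum of the $t$ lines labelled by $i$. For a $5$-subset $\Sigma\subset[1,k]$, let $H_\Sigma$ be the last term of the derived series of the preimage of the alternating group on $\Sigma$. It maps onto that alternating group. Being perfect, it acts trivially on every line that it preserves, hence on $B_x$ for all $x\notin\Sigma$.

Given distinct $i,j,l\in[1,k]$, choose $\Sigma\ni i,j$ and $\Sigma'\ni i,l$ with $\Sigma\cap\Sigma'=\{i\}$. Choose $\alpha\in H_\Sigma$ and $\beta\in H_{\Sigma'}$ with $\alpha B_i=B_j$ and $\beta B_i=B_l$. Then $\tau_{ijl}:=\alpha\beta\alpha^{-1}\beta^{-1}$ acts by $u\mapsto\alpha u\mapsto\beta u\mapsto u$ for $u\in B_i$, and it is the identity on $B_x$ for $x\ne i,j,l$. Transport a basis of $B_1$ to $B_2,\dots,B_k$ by means of $\tau_{123},\tau_{345},\dots,\tau_{k-2,k-1,k}$. In the resulting basis these elements act as $3$-cycles on $(\C^k)^{\oplus t}$, and they generate a natural subgroup $A_k$.
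\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
Every irreducible representation is induced from a primitive one. Hence $H$ is contained in a group $\prod_jH_j\wr S_{k_j}$ acting on $\C^r=\bigoplus_jW_j^{\oplus k_j}$, where the $H_j\subset\GL(W_j)$ are finite and primitive. By Lemma \ref{lem:prim}, the subgroup $H':=H\cap\prod_jH_j^\circ\wr S_{k_j}$ has index $2^{O(r)}$, and $\C^r$ embeds in a monomial representation $\C^n$ of $H'$ with $n\le5r/4$. Let $K$ be the image of $H'$ in $S_n$. The kernel of $H'\to K$ is abelian.

Let $k\in\{m,m+1\}$ be odd. By Lemma \ref{lem:lift}, a natural subgroup of $K$ of degree $k$ and multiplicity $t$ gives a subgroup of $H'$ that is natural on $\C^n$. It is then natural on the faithful subrepresentation $\C^r$, with multiplicity at most $t$. Both statements now follow from Lemma \ref{lem:perm}.
\end{proof}

\section{Symmetric complete intersections}\label{sec:sym}

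In \S\ref{ss:nec} we derive conditions on $\bd$ from the action of a natural subgroup, and in \S\ref{ss:suff} we construct smooth invariant tuples for admissible $\bd$. In \S\ref{ss:border} we treat the borderline cases needed for Theorem \ref{thm:two}. From now on, $m_0:=2D^2$.

\subsection{Obstructions}\label{ss:nec}

\begin{lemma}\label{lem:cong}
Let $F$ be a smooth tuple fixed by a natural subgroup of degree $m$. If $n_\rho(q)\ge n_0(q)+2$ for some $q\ge2$ and $\rho\not\equiv1\pmod q$, then $m<2q(n_0(q)+1)$. In particular, if $m\ge m_0$, then $\bd$ is balanced and the $d_i$ are distinct.
\end{lemma}

\begin{proof}
Otherwise $A_m$ contains a product $\sigma$ of $2(n_0(q)+1)$ disjoint $q$-cycles. All $q$-th roots of unity other than $1$ occur as eigenvalues of $\sigma$ with the same multiplicity $s>n_0(q)$. Let $U$ be the eigenspace of a primitive root $\zeta$. Then $F_i|_U=0$ unless $q\mid d_i$. If $x\in U$ and $d_i\equiv\rho$, then $dF_i(x)$ vanishes on all eigenspaces except that of $\zeta^{1-\rho}\ne1$. So these differentials form an $n_\rho(q)\times s$ matrix of polynomials on $U$, which vanishes at the origin. By (2.4) (e), the common zeros of $F$ in $U$ at which its rows are dependent form a set of dimension at least
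$$\min(s,\,n_\rho(q)-1)-n_0(q)\ge1 .$$
This contradicts smoothness.

For $q>d_c$, the inequalities defining a balanced multidegree say exactly that the $d_i$ are distinct. It is therefore enough to test $q\le d_c+1$, and then $2q(n_0(q)+1)\le m_0$.
\end{proof}

In multiplicity one there are further obstructions. They resemble the criteria for quasismoothness of weighted complete intersections in \cite{IF00}. For an additive submonoid $\Lambda\subset\Z_{\ge0}$, let $n_\Lambda$ be the number of $i$ with $d_i\in\Lambda$. Given also $s\ge1$ and $I\subset[1,c]$, we always write
$$J:=\Lambda\cap[1,s],\qquad T:=\{d_i-\lambda\mid i\in I,\ \lambda\in\Lambda\}.$$

\begin{definition}\label{def:adm}
A triple $(s,\Lambda,I)$ is a {\it test} if $|J|>n_\Lambda$, if $d_i\notin\Lambda$ for all $i\in I$, and if $d_i>s$ for some $i\in I$. Its {\it defect} is
$$|I|+|J|-n_\Lambda-1-|T\cap[2,s]| .$$
We call $\bd$ {\it admissible} if the $d_i$ are distinct and every test of positive defect has $1\in T$. In this case $a=a(\bd)$ is the least nonnegative integer that bounds the defects of all tests.
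\end{definition}

Only $s<d_c$ and $\Lambda\cap[0,d_c]$ matter, so this is a finite condition. Note that $1\notin\Lambda$ for every test. We shall often use the following remark. Suppose $J\ne\emptyset$ and $d>s$, and let $d'\in[s+1,s+\min J]$ be congruent to $d$ modulo $\min J$. Then $d-d'\in\Lambda$, and
\begin{equation}\label{eq:window}
d'-J\subset(d-\Lambda)\cap[1,s].
\end{equation}
Thus $|T\cap[1,s]|\ge|J|$ for every test, and so $a\le c$.

\begin{lemma}\label{lem:three}
If $c\le3$ and $\bd$ is balanced, then $\bd$ is admissible.
\end{lemma}

\begin{proof}
The $d_i$ are distinct. Suppose a test has positive defect and $1\notin T$. By \eqref{eq:window}, $|I|\ge n_\Lambda+2$. Since $|I|+n_\Lambda\le3$, we get $n_\Lambda=0$. For nonzero $q\in\Lambda$ we then have $n_0(q)=0$, and $d_i\not\equiv1\pmod q$ for $i\in I$. Hence the $d_i$ with $i\in I$ are pairwise incongruent modulo every such $q$.

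Let $I':=\{i\in I\mid d_i>s\}$. The integers $d_i'$ with $i\in I'$ are distinct, so the sets $d_i'-J$ contain at least $|I'|+|J|-1$ integers in total. By incongruence, none of these equals $d_l$ for $l\in I\setminus I'$. Thus $|T\cap[2,s]|\ge|I|+|J|-1$, a contradiction.
\end{proof}

\begin{proposition}\label{pp:nec}
Suppose $m\ge m_0$ and there is a smooth tuple $F$ of $S_m$-invariant forms on $U_m\oplus\C^b$, where $S_m$ acts trivially on $\C^b$. Then $\bd$ is admissible and $b\ge a-1$.
\end{proposition}

\begin{proof}
The $d_i$ are distinct by Lemma \ref{lem:cong}. Let $(s,\Lambda,I)$ be a test. The fixed space of $S_{m-s}$ is $\C^s\oplus\C^b$, with $S_s$ permuting the coordinates of $\C^s$. By (2.2), the restriction of $F$ to it is smooth. Write this restriction as $f(p_1,\dots,p_s,y_1,\dots,y_b)$. By the chain rule, the $df_i$ are independent at every nonzero common zero of $f$ in the affine space with coordinates $p_j,y_l$.

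Consider the coordinate subspace of dimension $|J|$ on which $y=0$ and $p_j=0$ for $j\notin J$. On it, $f_i$ vanishes if $d_i\notin\Lambda$. For $i\in I$, so do the partial derivatives of $f_i$ with respect to the variables whose degree is not in $T$. The number of remaining variables is $h=|T\cap[2,s]|$ if $1\notin T$, and $h=|T\cap[2,s]|+b+1$ if $1\in T$. The resulting $|I|\times h$ matrix has rank less than $|I|$ at the origin, because some $d_i$ exceeds $s$. By (2.4) (e) and smoothness,
$$0<|J|-n_\Lambda\le h-|I|+1.$$
So the defect is at most $0$ if $1\notin T$, and at most $b+1$ if $1\in T$.
\end{proof}

\subsection{Existence}\label{ss:suff}
Let $R\subset\GL(V)$ be a finite reflection group, and fix its basic invariants. For $x\in V$, let $\Lambda(x)$ be the monoid generated by the degrees of the basic invariants that do not vanish at $x$. An invariant form of degree $d$ that does not vanish at $x$ exists if and only if $d\in\Lambda(x)$. Let $h_T(x)$ be the rank of the differentials at $x$ of the basic invariants with degree in $T$.

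Partition $V\setminus\{0\}$ into finitely many irreducible locally closed cones $Z$ on which $\Lambda=\Lambda(x)$ and all the $h_T$ are constant. We call a pair $(Z,I)$ {\it bad} if $I\ne\emptyset$, $d_i\notin\Lambda$ for all $i\in I$, and
\begin{equation}\label{eq:bad}
\dim Z>n_\Lambda,\qquad h_T\le\dim Z+|I|-n_\Lambda-2 .
\end{equation}

\begin{lemma}\label{lem:count}
Let $F$ be a general tuple of $R$-invariant forms, and let $x$ be a singular point of $F$. Then there is a bad pair $(Z,I)$ such that $x\in Z$ and the $dF_i(x)$ with $i\in I$ are dependent.
\end{lemma}

\begin{proof}
Let $P\subset[1,c]$. On the open set where $d_i\in\Lambda(x)$ for all $i\in P$, the linear systems of invariants of these degrees have no base points. By Bertini's theorem, the $F_i$ with $i\in P$ cut there transversally the locus where the other $F_i$ vanish with independent differentials. Consequently, at a singular point $x$ there is a relation $\sum_{i\in I}\lambda_i\,dF_i(x)=0$, where $I\neq\emptyset$, all $\lambda_i\ne0$, and $d_i\notin\Lambda(x)$ for $i\in I$.

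Now fix $Z$, $I$, a point $x\in Z$ and such coefficients $\lambda_i$, and let $F$ vary. The equations $F_i(x)=0$ for $d_i\in\Lambda$ are $n_\Lambda$ independent conditions. So a general $F$ has no zero on $Z$ if $\dim Z\le n_\Lambda$. If a basic invariant $u$ has degree in $d_i-\Lambda$ for some $i\in I$, then $u(x)=0$, and there is an invariant $f$ with $\deg(fu)=d_i$ and $f(x)\ne0$. Then $d(fu)(x)=f(x)\,du(x)$. Hence the relation imposes at least $h_T$ further conditions. Up to scaling, $(x,\lambda)$ depends on $\dim Z+|I|-2$ parameters, and the lemma follows.
\end{proof}

\begin{proposition}\label{pp:suff}
Let $\bd$ be admissible and $m>d_c$. A general tuple of $R$-invariant forms is smooth in each of the following cases:
\begin{enumerate}
\item[(1)] $R=S_m$ acting on $U_m\oplus\C^b$, where $b\ge a$;
\item[(2)] $R=G(g,1,m)$ acting on $\C^m$, where $g\ge2$.
\end{enumerate}
\end{proposition}

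\begin{proof}
In case (1), the basic invariants are $p_2,\dots,p_m$ and the coordinates $y_l$ on $\C^b$, and we let $s$ be the number of distinct values among $x_1,\dots,x_m$. In case (2), we let $s$ be $g$ times the number of distinct nonzero values among $x_1^g,\dots,x_m^g$. We choose the partition so that the points of each $Z$ lie on the same reflection hyperplanes. Then $s$ is constant on $Z$. By the Vandermonde determinant, the basic invariants of degree at most $s$ are local coordinates, at every point of $Z$, on the intersection of these hyperplanes.

Suppose a general tuple is singular, and let $(Z,I)$ be given by Lemma \ref{lem:count}. Since $1\notin\Lambda$, the $y_l$ vanish on $Z$. It follows that
\begin{equation}\label{eq:Z}
\dim Z\le|J|,\qquad h_T\ge|T\cap[2,s]|,\qquad h_T\ge|T\cap[2,s]|+b\ \text{ if }1\in T .
\end{equation}
Here $T\subset g\Z$ in case (2), so that $1\notin T$ in that case. Each $F_i$ is a nonzero multiple of $p_{d_i}$ plus a polynomial in basic invariants of lower degree. As the $d_i$ are distinct, the $dF_i$ with $d_i\le s$ are independent along $Z$. Hence $d_i>s$ for some $i\in I$. By \eqref{eq:bad} and \eqref{eq:Z}, $(s,\Lambda,I)$ is a test of positive defect. So $1\in T$, and then its defect exceeds $b$, a contradiction.
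\end{proof}

\begin{example}\label{ex:sharp}
For $g\ge2$, the tuple $(p_g,p_{2g},\dots,p_{cg})$ is smooth on $\C^{N+1}$. Indeed, where its differentials are dependent, the $x_i^g$ take fewer than $c$ distinct nonzero values, and then $p_g=\dots=p_{cg}=0$ forces $x=0$. Likewise $(p_2,\dots,p_{c+1})$ is smooth on $U_{N+2}$, a fact due to Reichstein--Youssin (see \cite[Lemma 2.11]{EJM}). These complete intersections attain the bounds of Theorem \ref{thm:main}.
\end{example}

\begin{example}\label{ex:signs}
Let $\bd$ be arbitrary, let $r>c$, and put $t:=\lfloor(r-c+1)/2\rfloor$. Let $R=\mu_2^t$ change the signs of the first $t$ coordinates of $\C^r$. For a bad pair, the last $r-t$ coordinates vanish on $Z$, the $d_i$ with $i\in I$ are odd, and $1\in T$. Then \eqref{eq:bad} gives $r-t\le t+c-2$, which is false. So a general invariant tuple is smooth, and $M(\bd,N)\ge2^{(N-c)/2}$.
\end{example}

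\subsection{The borderline case in codimension two}\label{ss:border}
Propositions \ref{pp:nec} and \ref{pp:suff} leave open the case $b=a-1$. For $x\in U_m$ whose coordinates take the distinct values $z_1,\dots,z_s$, let $L_T(x)$ be the space of functions on $\{z_1,\dots,z_s\}$ spanned by the $z^{j-1}$ with $j\in T$, $j\ge1$. Then $\dim L_T\ge|T\cap[1,s]|$. For $S_m$ acting on $U_m\oplus\C^b$, we have $h_T=\dim L_T-1+b$ whenever $1\in T$.

\begin{lemma}\label{lem:equality}
Suppose $1\notin\Lambda$, $J\ne\emptyset$, $d>s$ and $d-1\in\Lambda$. Let $Z\subset U_m$ be an irreducible locally closed set of dimension $|J|$ on which the pattern of equalities among the coordinates is constant, with $s$ distinct values. Suppose that on $Z$ we have $p_k=0$ for $k\in[1,s]\setminus J$, and $\dim L_{d-\Lambda}\le|J|$. Then $s\in J$ and $(d-\Lambda)\cap[1,s]=s+1-J$. Moreover, some $q\in J$ divides both $m$ and $d-1$, and satisfies $q=d-1$ or $J=q\Z\cap[1,s]$.
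\end{lemma}

\begin{proof}
The inclusion \eqref{eq:window} must be an equality. Since $1\in d-\Lambda$, this forces $d'=s+1$ and $s\in J$. Thus $z^s\in L_{d-\Lambda}$ is a linear combination of the $z^{s-j}$ with $j\in J$. In other words,
$$\prod_{l=1}^s(z-z_l)=z^s+\sum_{j\in J}\alpha_jz^{s-j}\quad\text{on }Z.$$
The map $\alpha$ from the closure $\overline Z$ to $\C^J$ is finite, hence surjective. Near a point of $\overline Z$ lying over $z^s-1$, the $\alpha_j$ are local coordinates on $\overline Z$, and $\partial z_l/\partial\alpha_j=-z_l^{1-j}/s$ at this point.

Let $m_l$ be the number of coordinates equal to $z_l$. At the chosen point, $\nu(k):=\sum_lm_lz_l^k$ is a function on $\Z/s\Z$. Differentiating $p_k=0$ gives $\nu(k-j)=0$ for $k\in[1,s]\setminus J$ and $j\in J$. Therefore $\nu$ is supported in the group $q\Z/s\Z$ of translations that preserve $J\subset\Z/s\Z$, where $q\mid s$. By Fourier inversion, the multiplicities $m_l$ are constant on $\mu_q$-orbits, so $q\mid m$. Also $q\in J$, since $s\in J$.

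If $q<s$, then $2q\le s$, so the image of $J$ in $\Z/q\Z$ is closed under addition. If $d>s+1$, then $s+1+\min J\in d-\Lambda$, so $j-\min J\in J$ for every $j\in J$ other than $\min J$. In both cases $J$ is a subgroup of $\Z/s\Z$. Hence $J=q\Z\cap[1,s]$ and $d\equiv d'\equiv1\pmod q$. In the remaining case, $q=s=d-1$.
\end{proof}

For $c=2$ and $\delta=d_2-d_1$, the multidegree fails to be balanced exactly when some divisor of $\delta$ divides neither $d_1$ nor $d_1-1$. So it is balanced if and only if $\delta\mid d_1$ or $\delta\mid d_1-1$, and then it is admissible by Lemma \ref{lem:three}. Below, $\mu_e$ acts by multiplication on one additional coordinate $w$.

\begin{proposition}\label{pp:two}
Let $c=2$ and $m\ge m_0$.
\begin{enumerate}
\item[(1)] Let $\delta\ge2$ divide $d_1-1$. A smooth $S_m$-invariant pair on $U_m\oplus\C$ exists if and only if $\gcd(m,\delta)=1$. In this case there is a smooth $S_m\times\mu_{d_2}$-invariant pair on $U_m\oplus\C\oplus\C$.
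\item[(2)] Let $\delta=1$. A smooth $S_m$-invariant pair on $U_m$ exists if and only if $\gcd(m,d_1-1)\le2$.
\item[(3)] Let $\delta=1$, $\gcd(m,d_1-1)\le2$ and $e\ge2$. A smooth $S_m\times\mu_e$-invariant pair on $U_m\oplus\C$ exists if and only if $e\mid d_i$ and $\gcd(e,m,d_j-1)=1$ for some choice of $\{i,j\}=\{1,2\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove necessity. For a divisor $q\ge2$ of $m$, let $x_q\in U_m$ have each $q$-th root of unity as a coordinate $m/q$ times. At $x_q$ we have $p_k=0$ unless $q\mid k$, and $dp_k|_{U_m}=0$ if $k\equiv1\pmod q$. Hence $x_q$ is a singular point of every invariant pair in (1) if $q\mid\delta$, and in (2) if $q\ge3$ divides $d_1-1$. In (3), if $e$ divides neither degree, then $(0,1)$ is a singular point. If $e\mid d_i$ and $q=\gcd(e,m,d_j-1)\ge2$, then $F_j$ and $dF_j$ vanish on the plane $\C x_q\oplus\C$, on which $F_i$ has a nonzero zero.

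For sufficiency, suppose a general invariant pair is singular. In (1) and (2), the proof of Proposition \ref{pp:suff} gives a bad pair $(Z,I)$ such that $(s,\Lambda,I)$ is a test, $1\in T$ and $\dim Z\le|J|$.

(1) Here $|J|\le\dim L_T=h_T\le\dim Z+|I|-n_\Lambda-2\le|J|$. So $I=\{1,2\}$, and Lemma \ref{lem:equality} applies with $d=d_2$. If $q=d_2-1$, then $\delta\mid q\mid m$. Otherwise $T\cap[1,s]=s+1-J\subset1+q\Z$, so $d_1\equiv d_2\equiv1\pmod q$. In both cases $\gcd(m,\delta)>1$.

If $\gcd(m,\delta)=1$, take a general invariant pair $(F_1,F_2)$. Then $F_1$ alone is also smooth, since the Fermat form on $\C^m\cong U_m\oplus\C$ is. Hence $(F_1,F_2+w^{d_2})$ is smooth.

(2) Here $|J|\le\dim L_T\le\dim Z+|I|-n_\Lambda-1$. As $|I|+n_\Lambda\le2$, we get $n_\Lambda=0$, and so $2\notin\Lambda$. Since $1\in T$ and $d_2-1\notin\Lambda$, we have $1\in I$ and $d_1-1\in\Lambda$. Put $L:=L_{d_1-\Lambda}$. We claim that $\dim L\le\dim Z$. This is clear if $I=\{1\}$. If $I=\{1,2\}$, then $L_T=L+zL$ has dimension at most $\dim Z+1$. Moreover $L_T\ne L$. Otherwise $L$, which contains the constants, would consist of all functions, giving $s\le|J|+1$ and $2\in\Lambda$. This proves the claim.

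We have $s\le d_1$, and $s=d_1$ would give $\dim L\ge|J|+1$. So $d_1>s$, and \eqref{eq:window} gives $\dim L=\dim Z=|J|$. Lemma \ref{lem:equality} provides $q\in\Lambda$ dividing $m$ and $d_1-1$, and $q\ge3$.

(3) By (2), there are no singular points with $w=0$. So we may take the bad pair in the form $(Z'\times\C^*,I)$ with $Z'\subset U_m$. Then $e\in\Lambda$, so $I=\{j\}$ and $n_\Lambda=1$. As before, $d_j>s$ and $\dim Z'\le|J|$. By \eqref{eq:window} and \eqref{eq:bad}, we have $\dim Z'\ge1$ and
$$|J|-1\le|T\cap[2,s]|\le h_T\le\dim Z'-1 .$$
Thus $1\in T$ and $\dim L_T=\dim Z'=|J|$. Lemma \ref{lem:equality} provides $q\in\Lambda$ dividing $m$ and $d_j-1$, and $\gcd(q,e)=1$ by assumption. If $j=2$, then $qe\mid d_1$, so $d_2>qe$ lies in the monoid generated by $q$ and $e$. If $j=1$, then $q=2$, both $d_1$ and $e$ are odd, and $e\le d_1$. In both cases $d_j\in\Lambda$, a contradiction.
\end{proof}

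\section{Proof of the main theorems}\label{sec:proof}

In \S\ref{ss:refl} we bound $|\Aut(X)|$ in terms of the large reflection subgroups of $G$. In \S\ref{ss:strong} we describe all $X$ with nearly maximal automorphism group (Theorem \ref{thm:strong}) and deduce the theorems of the introduction. Corollary \ref{cor:EJM} is proved in \S\ref{ss:EJM}.

\subsection{Reflection subgroups}\label{ss:refl}
We use Set-up \ref{setup} and assume $N\ge D^\kappa$, where $\kappa$ is a sufficiently large absolute constant. The subgroup of $G$ generated by its reflections is a product of irreducible reflection groups. Let $R_1,\dots,R_k$ be the factors of rank at least $m_0$, with ranks $r_1\ge\dots\ge r_k$. Then $V=V_0\oplus V_1\oplus\dots\oplus V_k$, where $R_i$ acts irreducibly on $V_i$ and trivially on the other summands. Put $r_0:=\dim V_0$. The group $\Gamma$ preserves $V_0$ and permutes $V_1,\dots,V_k$.

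\begin{lemma}\label{lem:refl}
Let $1\le i\le k$. Then $R_i$ is $S_{r_i+1}$, or $G(e,1,r_i)$ for a divisor $e\ge2$ of $g$. Its normalizer in $\GL(V_i)$ is $\C^*R_i$, and no $F_l$ vanishes identically on $V_i$. Moreover, $\bd$ is admissible.
\end{lemma}

\begin{proof}
We apply (2.4) (d). Suppose $R_i=G(e,p,r_i)$. Every monomial of $F_l$ omits a coordinate of $V_i$, and $R_i$ contains the elements of $\mu_e^{r_i}$ of determinant one. So all exponents of coordinates of $V_i$ are divisible by $e$. Hence $G(e,1,r_i)\subset G$, and $p=1$.

In either case, as $r_i>d_c$, the basic invariants of $R_i$ on $V_i$ of degree at most $d_c$ have a common zero $x\in V_i\setminus\{0\}$. Each $F_l$ is a polynomial in these invariants and in coordinates on the other summands, and all of them vanish at $x$. By smoothness $dF_l(x)\ne0$, so this polynomial contains a basic invariant of degree $d_l$ as a linear term. Thus $F_l|_{V_i}\ne0$, and $e\mid d_l$ if $R_i=G(e,1,r_i)$.

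The normalizer of $S_{r_i+1}$ is as stated by Schur's lemma, since all its automorphisms are inner. The group $G(e,1,r_i)$ has two orbits on its reflection hyperplanes, of different sizes. So its normalizer permutes the coordinate hyperplanes, and a diagonal matrix in the normalizer has all ratios of entries in $\mu_e$. Finally, $R_i$ contains $S_{m_0}$ acting on $V$ as $U_{m_0}$ plus a trivial representation, so Proposition \ref{pp:nec} applies.
\end{proof}

\begin{lemma}\label{lem:rest}
Let $V=V'\oplus W_1\oplus\dots\oplus W_l$, where each of $V_1,\dots,V_k$ lies in some $W_j$. Let $H\subset\Gamma$ be a subgroup that preserves $V'$ and acts by scalars on each $W_j$. Then, with $t:=\dim V'+l$,
$$|\pi(H)|\le\big(D^{O(1)}t^{5/8}\big)^{t-1}.$$
\end{lemma}

\begin{proof}
We may assume $t\ge2$. After replacing $H$ by $\C^*H\cap\SL(V)$, it is a finite group acting faithfully on $V'\oplus\C^l$. Suppose it has a natural subgroup of degree $m_0+1$ and multiplicity one in this representation. This subgroup is trivial on each $W_j$, so it is natural of multiplicity one on $V$. By Set-up \ref{setup} and (2.3), $G$ then contains a reflection group $S_{m_0+1}$ of rank $m_0$ that is trivial on $V_1,\dots,V_k$. This is impossible, since such a group lies in some $R_i$. Hence Theorem \ref{thm:jordan} (2) and Lemma \ref{lem:block} give $|\pi(H)|\le D^{O(t)}t^{5t/8}d_c^{t-1}$, which implies the lemma.
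\end{proof}

Let $\Gamma'\subset\Gamma$ be the subgroup acting by scalars on each of $V_1,\dots,V_k$. By Lemma \ref{lem:refl}, the subgroup $R_1\cdots R_k\Gamma'$ has index at most $k!$ in $\Gamma$. Since $5/8<2/3$ and $N\ge D^\kappa$, Lemma \ref{lem:rest} gives
\begin{equation}\label{eq:key}
|\Aut(X)|\le k!\cdot\prod_{i=1}^k|R_i|\cdot N^{2(r_0+k-1)/3}.
\end{equation}

\subsection{Complete intersections with nearly maximal groups}\label{ss:strong}
For admissible $\bd$, put $B:=g^{r-1}r!$ if $g\ge2$, and $B:=(r+1-a)!$ if $g=1$. By Proposition \ref{pp:suff}, $M(\bd,N)\ge B$.

\begin{theorem}\label{thm:strong}
Let $\bd$ be admissible and $N\ge D^\kappa$, and suppose $|\Aut(X)|\ge B$.
\begin{enumerate}
\item[(1)] If $g\ge2$, then in suitable coordinates $G(g,1,r)$ fixes $F$ and $\Aut(X)=\pi(G(g,1,r))$.
\item[(2)] If $g=1$, then $V=U_m\oplus\C^b$ with $b\in\{a-1,a\}$, and $\Aut(X)$ is the isomorphic image of a group $S_m\times\mu_e$ fixing $F$. Here $1\le e\le d_c$. If $e\ge2$, then $b=a\ge1$ and $\mu_e$ acts on a single coordinate of $\C^b$.
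\end{enumerate}
\end{theorem}

\begin{proof}
We have $B\ge g^r(r+1)!\,r^{-c-1}>N^{2N/3}$, so $k\ge1$ by \eqref{eq:key}. We first show that $k=1$. Note that $k!\,N^{2(k-1)/3}\le r^{2(k-1)}$ and $|R_i|\le g^{r_i}(r_i+1)!$. Put $\theta:=r/\exp(1)$.

For $i\ge2$ we have $m_0\le r_i\le r/2$. The function $(x/r)^x$ is logarithmically convex, and it is at most $r^{-m_0/2}$ at $x=m_0$ and at $x=r/2$. By Stirling's formula,
$$r^2(r_i+1)!\le r^4(r_i/r)^{r_i}\theta^{r_i}\le r^{4-D^2}\theta^{r_i}.$$
Also $N^{2r_0/3}\le r^{-r_0/4}\theta^{r_0}$ and $\theta^{r-r_1}\le(r!)^{(r-r_1)/r}\le r!/r_1!$. Substituting in \eqref{eq:key}, we obtain
$$|\Aut(X)|\le g^r(r+1)!\;r^{-(D^2-4)(k-1)-r_0/4}.$$
Thus $(D^2-4)(k-1)+r_0/4\le c+1$. So $k=1$ and $r_0\le4c+4$, and \eqref{eq:key} reads $|\Aut(X)|\le|R_1|N^{2r_0/3}$.

(1) If $R_1\ne G(g,1,r_1)$, then $|R_1|\le(g/2)^r(r_1+1)!$, and $|\Aut(X)|\le(g/2)^r(r+1)!<B$. If $R_1=G(g,1,r_1)$ and $r_0\ge1$, then $|\Aut(X)|\le g^{r-1}r_1!\,N^{2r_0/3}<B$. Hence $R_1=G(g,1,r)$, and $\Gamma=\C^*R_1$ by Lemma \ref{lem:refl}.

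(2) By Lemma \ref{lem:refl}, $R_1=S_m$ with $m=r+1-b$, where $b:=r_0$. Moreover $\Gamma=\C^*\times S_m\times C$, where $C$ is the subgroup acting trivially on $V_1$. Each $F_l$ is an eigenvector for $C$, as the degrees are distinct, and $F_l|_{V_1}\ne0$. So $C$ fixes $F$, and $F|_{V^C}$ is smooth by (2.2). By Proposition \ref{pp:nec}, the codimension $u$ of $V^C$ satisfies
$$b-u\ge a-1 .$$
Since $u\le4c+4$, Lemma \ref{lem:rest} with $W_1=V^C$ gives $|C|\le D^{O(u)}\le r^{u/3}$. If $b>a$, then $u\le2(b-a)$, and
$$|\Aut(X)|\le m!\,r^{2(b-a)/3}<m!\,(r/2)^{b-a}\le B,$$
a contradiction. So either $b=a-1$ and $u=0$, or $b=a$ and $u\le1$. Thus $C$ is cyclic, and $|C|\le d_c$ by Lemma \ref{lem:block}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Statement (1) follows from Proposition \ref{pp:suff} and Theorem \ref{thm:strong}. If $\bd$ is not admissible, then $k=0$ by Lemma \ref{lem:refl}, and (2) is \eqref{eq:key}. If $\bd$ is not balanced, then $\Gamma\cap\SL(V)$ has no natural subgroup of degree $m_0$, by Set-up \ref{setup} and Lemma \ref{lem:cong}. Theorem \ref{thm:jordan} (1) and Lemma \ref{lem:block} give the upper bound in (3), and Example \ref{ex:signs} gives the lower bound. Admissible multidegrees are balanced by Proposition \ref{pp:suff} and Lemma \ref{lem:cong}. The converse for $c\le3$ is Lemma \ref{lem:three}.
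\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $|\Aut(X)|$ is at least the stated bound. Then $\bd$ is admissible by Theorem \ref{thm:growth} (2), and Theorem \ref{thm:strong} applies. For $g=1$ we must have $b=0$, since $d_c\,(N+1)!<(N+2)!$. So in both cases equality holds and $X$ has the stated form. Conversely, if $X$ has this form, then $\pi(G(g,1,N+1))$ (resp. $S_{N+2}$) acts faithfully on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The first statement and the first line of the table are cases of Theorem \ref{thm:growth}. In the other lines, $\bd$ is admissible and $g=1$. Comparing Proposition \ref{pp:two} (1) and (2), for varying $m$, with Propositions \ref{pp:nec} and \ref{pp:suff}, we find that $a=2$ if $\delta\ge2$, that $a=1$ if $\delta=1$ and $d_1\ge4$, and that $a=0$ if $\delta=1$ and $d_1\le3$.

If $a=0$, then $M(\bd,N)=(N+2)!$, as in the table. Let $a\ge1$. By Theorem \ref{thm:strong}, $M(\bd,N)=(N+3-a)!$ if there is a smooth invariant pair on $U_{N+3-a}\oplus\C^{a-1}$. Otherwise $M(\bd,N)=e\cdot m!$, where $m=N+2-a$ and $e$ is maximal such that there is a smooth $S_m\times\mu_e$-invariant pair on $U_m\oplus\C^{a-1}\oplus\C$. If $e\ge2$, the restriction of this pair to $U_m\oplus\C^{a-1}$ is smooth by (2.2). The table now follows from Proposition \ref{pp:two}.
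\end{proof}

\begin{remark}
Let $\bd=(d,\dots,d)$. The least positive integer $q$ dividing neither $d$ nor $d-1$ is $O(\log d)$, and Lemma \ref{lem:cong} excludes natural subgroups of $\Gamma$ of degree $\max(2q,c+2,9)$. On the other hand, the forms $\sum_j\lambda_j^{i-1}x_j^d$, $1\le i\le c$, with distinct $\lambda_j$, give a smooth tuple. Therefore
$$d^N\le M(\bd,N)\le d^N(c+\log d)^{O(N)}\quad\text{for all }N\ge c+3 .$$
\end{remark}

\subsection{Fano--Fermat varieties}\label{ss:EJM}

\begin{proof}[Proof of Corollary \ref{cor:EJM}]
Suppose the power sums $p_j$, $j\in E$, define such a variety. The number $l:=|E|=k(n)-1-n$ is the least integer with $l(l+1)/2>n$. So $n=l(l-1)/2+t$ with $0\le t\le l-1$. We may assume $l\ge15$. The index is one, so $\sum_{j\in E}j=l(l+1)/2+t$. In particular, $1\in E$ and $H:=\max E<2l$.

We apply Lemma \ref{lem:cong} to the multidegree $E\setminus\{1\}$ on $U_{k(n)}$. For $q\le H$ we have $2q(n_0(q)+1)\le4H<k(n)$. Hence this multidegree is balanced.

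Call the elements $j_1<\dots<j_h$ of $[1,H]\setminus E$ {\it holes}. Then $H=l+h$ and $t=\sum_i(l+i-j_i)$, where each term is positive. If $h\ge2$, then $t\le l-1$ gives $j_1+j_2\ge H+2$. So there is at most one hole $j\le H/2$. There is no hole $j$ with $H/2<j\le H-2$. Indeed, we would have $H-j\in E$ and $n_0(j)=0$, whereas $H\equiv H-j\not\equiv1\pmod j$. Therefore, if $t\ge2$, there is $j\le H/2$ such that
$$E=[1,l+1]\setminus\{j\},\ \ t=l+1-j,\qquad\text{or}\qquad E=[1,l+2]\setminus\{j,l+1\},\ \ t=l+2-j .$$
If $j$ divides none of $l-1,l,l+1,l+2$, then $n_0(j)=\lfloor l/j\rfloor-1$ and $n_2(j)\ge\lfloor l/j\rfloor+1$, which is impossible. So for each $l$, the number of possible $t\ge2$ is at most twice the total number of divisors of these four integers. Summing over $l\le\sqrt{2x}+1$ gives the corollary.
\end{proof}

\end{document}
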